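\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\KK{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\ii{\mathrm{i}}
\def\Op{\operatorname{Op}}
\def\Tr{\operatorname{Tr}}
\begin{document}
\title[Heat content determines the generic domain]{Heat content with transmittal boundary conditions determines the generic domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that in every dimension a generic smooth Euclidean domain with connected
boundary is determined, among all smooth domains, by its heat content for perfect
thermal contact, and hence by the distribution of distances between its points.
The same is true of the distribution of distances on a generic closed hypersurface.
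Uniqueness can fail for real analytic strictly convex domains.
\newline Subject Classification: 58J50, 35R30, 53C65
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
Let $\Omega$ be a bounded open subset of $\RR^m$, $m\ge2$, with smooth boundary
$\Sigma$. We regard $M_+:=\bar\Omega$ and $M_-:=\RR^m\setminus\Omega$ as two media
of equal conductivity in perfect thermal contact. Let $\nu_\pm$ be their inward unit
normals. The temperature $u=(u_+,u_-)$ solves the heat equation on each side and
satisfies the {\it transmittal boundary conditions} of Gilkey and Kirsten \cite{GK}
with impedance term $U=0$:
$$u_+|_\Sigma=u_-|_\Sigma\quad\text{and}\quad
(\partial_{\nu_+}u_++\partial_{\nu_-}u_-)|_\Sigma=0.$$
If the initial temperature is $1$ on $\Omega$ and $0$ outside, then the
{\it heat content} of $\Omega$ at time $t$ is
\begin{equation}\label{E1a}
\beta_\Omega(t)=(4\pi t)^{-m/2}\int_\Omega\int_\Omega e^{-|x-y|^2/4t}\,dx\,dy.
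\end{equation}
This function has a complete asymptotic series as $t\downarrow0$ \cite{BG,GK}. In
terms of the second fundamental form $L$ and its trace $H$, the series begins
$$\beta_\Omega(t)=|\Omega|-\frac{|\Sigma|}{\sqrt\pi}\,t^{1/2}
+\frac{t^{3/2}}{12\sqrt\pi}\int_\Sigma(H^2+2|L|^2)+O(t^{5/2}).$$

Behind the computation of such coefficients lies the question of how much geometry
the heat content records. We shall show that for a generic domain it records
everything. If $\Sigma$ is connected and generic in the sense of Baire category, then
any smooth domain whose heat content agrees with $\beta_\Omega$ up to an exponentially
small error is congruent to $\Omega$. There is no assumption of convexity, symmetry
or analyticity, and the second domain need not be generic or have the same topology.
For $m\ge3$, a function of one variable thus determines a shape which depends on a
function of $m-1$ variables.

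By equation (\ref{E1a}), to know $\beta_\Omega$ is to know the distribution of the
distance between two random points of $\Omega$. Our result therefore also answers the
generic smooth form of Blaschke's question on chord lengths and of the conjecture of
Brinkman and Olver on distance histograms, in all dimensions. In Section \ref{S2}, we
recall what is known about these problems and give the precise statements; see
Theorem \ref{T2a}.

The proof runs as follows. In Section \ref{S3}, we show that the heat content
coefficients control the Sobolev norms of $L$. In Section \ref{S4}, we perturb
$\Sigma$ by one small ripple at a point $x$ and by $r$ further ripples along a normal
section through $x$. The perturbation is bounded in a Sobolev norm independently of
$r$, but it makes a certain functional of the distance distribution as large as
$\sqrt r$. Another hypersurface can reproduce this only if it has almost the same
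normal section. In Section \ref{S5}, we conclude that the normal sections of a generic
$\Sigma$ all occur, to infinite order, on any hypersurface with the same data. In
Section \ref{S6}, we recover $\Sigma$ from this unmarked family of plane curves. In
Section \ref{S7}, we show that the word generic cannot be removed even for real
analytic strictly convex domains; see Theorem \ref{T7a}.

We do not treat $U\ne0$, unequal conductivities, or Dirichlet boundary conditions, and
we do not decide whether the asymptotic series alone would suffice.

\section{Distance distributions}\label{S2}
We set $d:=m-1$. A {\it hypersurface} will be a compact smooth embedded hypersurface
of $\RR^m$ without boundary, and a {\it domain} will be the interior of a compact
smooth $m$ dimensional submanifold with boundary. Neither is assumed to be connected.
The {\it distance distribution} of a domain or hypersurface $X$ is the image under
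$|x-y|$ of the product measure on $X\times X$. Nothing is lost by normalizing it to be
a probability measure, since $|X|$ can then be read off from its behaviour at $0$.

Blaschke \cite{Bl} asked whether a plane convex body is determined by its chord length
distribution. Mallows and Clark \cite{MC} gave a counterexample. Brinkman and Olver
\cite{BO} conjectured that a regular closed plane curve is determined by its distance
distribution. M\'emoli and Needham \cite{MN} gave counterexamples for curves and for
surfaces, and proved rigidity theorems for spheres. Apart from such rigidity theorems,
the positive results that we know of concern shapes with finitely many parameters.
Generic finite configurations are treated in \cite{BK} and generic convex polygons in
\cite{Wa}. O'Hara \cite{OH} has recently shown that generic polygonal domains are
distinguished from one another. Triangles are distinguished from one another by
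$\beta_\Omega$ \cite{EGW} and by the Dirichlet heat content \cite{MM}. Baire category
was used in \cite{GSW} for the covariogram, which is a function of $m$ variables.

Let $M$ be a closed connected manifold of dimension $d$. Let $\EE$ be the space of
smooth embeddings $\iota:M\to\RR^m$ with the $C^\infty$ topology. This is an open
subset of a Fr\'echet space, so its residual subsets are dense. The following is our
main result.

\begin{theorem}\label{T2a}
Let $m\ge2$. There is a residual set of $\iota\in\EE$ for which $\Sigma:=\iota(M)$ and
the domain $\Omega$ bounded by $\Sigma$ have the following properties.
\begin{enumerate}
\item If $\Omega'$ is any domain and $\beta_{\Omega'}(t)-\beta_\Omega(t)=O(e^{-c/t})$
as $t\downarrow0$ for some $c>0$, then $\Omega'$ is congruent to $\Omega$.
\item If $\Omega'$ is any domain whose distance distribution agrees with that of
$\Omega$ on some interval $[0,\delta)$, then $\Omega'$ is congruent to $\Omega$.
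\item If $\Sigma'$ is any hypersurface whose distance distribution agrees with that of
$\Sigma$ on some interval $[0,\delta)$, then $\Sigma'$ is congruent to $\Sigma$.
\end{enumerate}
\end{theorem}

Connectedness is needed, because short distances do not detect the relative position of
two boundary components. The distance distribution is determined by its moments, and
also by the spherical means of $|\widehat{1_\Omega}|^2$, which give the intensity
measured in small angle scattering. For a convex body, its moments are universal
multiples of moments of the chord length \cite[Chapter 14]{Sa}. Since strict convexity
is an open condition, we obtain:

\begin{corollary}\ \begin{enumerate}
\item A generic smooth domain with connected boundary is determined among all smooth
domains by its spherically averaged scattering intensity.
\item A generic smooth strictly convex body in $\RR^m$ is determined among all smooth
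convex bodies by its chord length distribution.
\end{enumerate}\end{corollary}

We reduce the three assertions of Theorem \ref{T2a} to a single one. Under the
hypothesis of (1), the difference of the two distributions of $|x-y|^2/4$ is a compactly
supported signed measure whose Laplace transform is $O(e^{-cz})$ on the positive real
axis. By the theorems of Phragm\'en--Lindel\"of and Paley--Wiener, it is supported in
$[c,\infty)$. Thus (2) implies (1).

Let $\nu$ be the outward unit normal. Let $w(x,y)$ be one of the two weights
$\nu(x)\cdot\nu(y)$ and $1$. Define a measure $\mu_\Sigma$ on $[0,\infty)$ by
$$\int K\,d\mu_\Sigma:=\int_\Sigma\int_\Sigma K(|x-y|)\,w(x,y)\,dx\,dy.$$
If $w=\nu(x)\cdot\nu(y)$ and if $K(|\cdot|)$ is smooth on $\RR^m$, then the divergence
theorem gives
\begin{equation}\label{E2a}
\int K\,d\mu_\Sigma=-\int_\Omega\int_\Omega\{\Delta K(|\cdot|)\}(x-y)\,dx\,dy,
\end{equation}
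where $\Delta=\sum\partial_a^2$. We say that $\Sigma$ and $\Sigma'$ {\it agree up to
distance} $\delta$ if $\mu_\Sigma=\mu_{\Sigma'}$ on $[0,\delta)$. This holds for the
first weight under the hypothesis of (2), and for the second under that of (3). From
now on we fix one of the weights. It suffices to show that a generic $\Sigma$ is
congruent to every $\Sigma'$ which agrees with it up to some positive distance.

\section{The invariants $q_l$}\label{S3}
Near a point $x$, we write $\Sigma$ as the graph $x+u+f_x(u)\nu(x)$ over
$u\in T_x\Sigma$. We identify $L$ with the Hessian of $f_x$ at $0$.

Fix an integer $n_0>4m$, depending only on $m$, which is larger than the number of
derivatives needed for the $L^2$ estimates of Section \ref{S4}. Let $\KK_j$ be the class
of hypersurfaces with reach at least $1/j$, with area at most $j$, and with
$|\nabla^aL|\le j$ for $a\le n_0$. Every hypersurface lies in $\KK_j$ for large $j$. A
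member of $\KK_j$ is covered by a bounded number of graphs of fixed size with bounded
$C^{n_0+2}$ norm. In particular, the Sobolev inequality
$\|T\|_\infty\le C\|T\|_{H^d}$ holds for tensors, uniformly on $\KK_j$.

The use of leading terms to obtain Sobolev bounds is familiar from the heat trace
\cite{Gi,OPS}. We need the following version.

\begin{lemma}\label{L3a}\ \begin{enumerate}
\item We have $(4\pi t)^{-d/2}\int e^{-\rho^2/4t}d\mu_\Sigma(\rho)\sim\sum_{l\ge0}q_lt^l$
as $t\downarrow0$. The $q_l$ are integrals of local invariants, they depend only on the
germ of $\mu_\Sigma$ at $0$, and $q_0=|\Sigma|$.
\item If $l\ge2$, then $q_l=c_l\int_\Sigma|\nabla^{l-1}L|^2+\int_\Sigma P_l$ with
$c_l\ne0$. Here $P_l$ is a universal linear combination of complete contractions of
$\nabla^{o_1-1}L\otimes\dots\otimes\nabla^{o_p-1}L$ with $p\ge3$, $1\le o_a\le l$ and
$\sum o_a=2l$.
\item Let $n\ge n_0$. On a subset of $\KK_j$, the numbers $q_0,\dots,q_n$ are bounded
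if and only if $\|L\|_{H^{n-1}}$ is bounded.
\end{enumerate}\end{lemma}

In the graph coordinates at $x$, we have $|x-y|^2=|u|^2+f_x(u)^2$. The measure $w\,dy$
is $du$ for the first weight and $(1+|\nabla f_x|^2)^{1/2}du$ for the second. Expand
$e^{-f_x^2/4t}w\,dy$ in a Taylor series and integrate against
$(4\pi t)^{-d/2}e^{-|u|^2/4t}$. This proves (1). It also shows that the integrand of
$q_l$ is an even, orthogonally invariant polynomial of weight $2l$ in the derivatives
of $f_x$ at $0$, a derivative of order $o+1$ having weight $o$. For the first weight,
equation (\ref{E2a}) shows that $\beta_\Omega'(t)\sim-(4\pi t)^{-1/2}\sum q_lt^l$, so the
$q_l$ are the heat content coefficients up to normalization.

By the equations of Gauss and Codazzi, $\nabla^{o-1}L$ is totally symmetric and equal to
$\partial^{o+1}f_x(0)$, modulo terms of degree at least $3$. By Weyl's theorem, the
integrand is a combination of complete contractions. For $l\ge2$, integration by parts
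reduces each quadratic contraction to $\pm|\nabla^{l-1}L|^2$, modulo terms of higher
degree. Further integration by parts arranges that $o_a\le l$ in the remaining terms.

To find $c_l$, we replace a flat piece of a hypersurface by the graph of a small
compactly supported function $g$. To first order,
$f_x(u)=g(x+u)-g(x)-u\cdot\nabla g(x)$. Put $s:=t|\xi|^2$. If $Z$ is a centred Gaussian
variable of variance $2s$, then $|e^{\ii Z}-1-\ii Z|^2$ has mean $2+2s-(2+4s)e^{-s}$.
By Plancherel's theorem, the part of $\sum_{l\ge1}q_lt^l$ which is quadratic in $g$ is
$$-\int\frac{2+2s-(2+4s)e^{-s}}{4s}\,|\xi|^2|\hat g(\xi)|^2d\xi$$
for the first weight. For the second we must add
$\int(1-e^{-s})|\xi|^2|\hat g|^2d\xi$. This proves (2), with
$$c_l=\frac{(-1)^l(2l+1)}{2(l+1)!}\qquad\text{and}\qquad
c_l=\frac{(-1)^{l+1}}{2(l+1)!}\quad\text{respectively.}$$

If $l\le n_0$, both $q_l$ and $\nabla^{l-1}L$ are bounded on $\KK_j$. Let $l>n_0$ and
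suppose that $\|L\|_{H^{l-2}}$ is bounded. Order the factors of a term of $P_l$ so that
$o_1\ge o_2\ge\dots$. Then $o_2\le l-1$, so the second factor is bounded in $L^2$. Also
$o_3\le2l/3\le l-m$, so the later factors are uniformly bounded. Hence
$$\big|q_l-c_l\|\nabla^{l-1}L\|_{L^2}^2\big|\le C(1+\|\nabla^{l-1}L\|_{L^2}).$$
Induction on $l$ gives (3) and completes the proof of Lemma \ref{L3a}. \qed

\section{The functional $\Theta$}\label{S4}
Let $S\Sigma$ be the unit tangent bundle. The {\it normal section} at $(x,v)\in S\Sigma$
is the plane curve $s\mapsto x+sv+f_x(sv)\nu(x)$. We parametrize it by the distance
$\rho=s\{1+f_x(sv)^2/s^2\}^{1/2}$ from $x$, and we set
$$\gamma(x,v,\rho):=s/\rho.$$
This is the cosine of the angle between the chord and $T_x\Sigma$. It is smooth near
$\rho=0$, and $\gamma=1+O(\rho^2)$ and $\partial_\rho\gamma=O(\rho)$ uniformly on
$\KK_j$. We use $(\rho,v)$ as polar coordinates on $\Sigma$ about $x$.

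Let $\eta_j<1/(3j)$ be a sufficiently small positive constant which depends only on $m$
and $j$. Fix $0<\eta\le\eta_j$, integers $n\ge n_0$ and $r\ge1$, and
$0<\varepsilon\le\eta/(10r)$. For $1\le k\le r$, choose $\tau_k\in[1,2]$ and set
$$\rho_k:=\eta(1+k/r),\qquad\varphi_k(\rho):=\tau_k\rho+\tfrac12(\rho-\rho_k)^2.$$
Choose $\chi_k\in C_0^\infty(\rho_k-\varepsilon,\rho_k+\varepsilon)$ with
$0\le\chi_k\le1$ and $\chi_k(\rho_k)=1$. For a large parameter $R$, define
$$K_k:=\Big(\frac d{d\rho}\Big)^{2n}\big\{\chi_ke^{\ii R\varphi_k}\big\},\qquad
\Theta(\Sigma):=R^{d/2}\sum_{k=1}^r\Big|\int K_k\,d\mu_\Sigma\Big|.$$
Hypersurfaces which agree up to distance $1/j$ have the same value of $\Theta$.

In this section, constants $C$ may depend on $m$, $j$, $n$ and $\eta$, on $\Lambda$ in
Lemma \ref{L4a}, and on $\Sigma_0$ in Lemma \ref{L4b}. They never depend on $r$,
$\varepsilon$ or $R$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $R\to\infty$ with
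the other parameters fixed.

\begin{lemma}\label{L4a}
Let $N\ge1$. Let $\Sigma\in\KK_j$ satisfy $|q_l|\le\Lambda$ for $l\le n$. Suppose that
for every $(x,v)\in S\Sigma$ and every $\lambda\in\RR$, the inequality
$|\tau_k\gamma(x,v,\rho_k)-\lambda|<3\varepsilon$ holds for at most $N$ indices $k$. Then
$\Theta(\Sigma)\le CN+o(1)$, uniformly for all such $\Sigma$.
\end{lemma}

\begin{lemma}\label{L4b}
Let $\Sigma_0\in\KK_j$ be connected, and let $(x_0,v_0)\in S\Sigma_0$ satisfy
$|L(v_0,v_0)|\ge1/j$. Take $\tau_k:=1/\gamma(x_0,v_0,\rho_k)$. For all sufficiently large
$R$, there is a real function $h\in C^\infty(\Sigma_0)$ so that, with
$\Sigma_h:=\{x+h(x)\nu(x)\}$:
\begin{enumerate}
\item $\|h\|_{H^a}\le CR^{a-n-1}$ for $0\le a\le n+1$.
\item $\Theta(\Sigma_h)\ge\sqrt r/C$.
\end{enumerate}
\end{lemma}

Both lemmas rest on the same operators. Let $\Sigma\in\KK_j$, let $\rho:=|x-y|$, and let
$\Phi_k(x,y):=\varphi_k(\rho)$. If $x$ has polar coordinates $(\rho,v)$ about $y$, then
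\begin{equation}\label{E4a}
-d_y\Phi_k=\varphi_k'(\rho)\gamma(y,v,\rho)\,v.
\end{equation}
On the shell $\eta/2\le\rho\le3\eta$, we have $\varphi_k'\gamma\in[\frac12,3]$ and
$\partial_\rho(\varphi_k'\gamma)=\gamma+\varphi_k'\partial_\rho\gamma\in[\frac12,2]$.
Thus $x\mapsto d_y\Phi_k$ is a diffeomorphism of the shell onto its image, and its
Jacobian lies in $[1/C,C]$. The same holds with $x$ and $y$ interchanged. For a smooth
amplitude $a(x,y)$, set
$$T_k[a]f(x):=R^{d/2}\int_\Sigma e^{\ii R\Phi_k}\chi_k(\rho)\,a(x,y)f(y)\,dy,\quad
B_k[a](f,f'):=\int_\Sigma T_k[a]f\cdot f'.$$
The form $B_k[a]$ is bilinear, and $B_k[a](f,f')=B_k[a^t](f',f)$ for
$a^t(x,y):=a(y,x)$.

Let $\Op$ be semiclassical quantization with parameter $1/R$, defined by means of the
graph charts. For compactly supported symbols, we use the following standard facts
\cite[Chapters 4, 5 and 14]{Zw}:
\begin{gather*}
\Op(b)\Op(b')=\Op(bb')+O(R^{-1}),\qquad\Op(b)^*=\Op(\bar b)+O(R^{-1}),\\
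\|\Op(b)\|\le C\sup|b|+o(1).
\end{gather*}
H\"ormander's argument \cite{Ho} gives, in the operator norm of $L^2(\Sigma)$,
\begin{equation}\label{E4b}
\begin{gathered}
T_k[a]^*T_k[a]=\Op(\sigma_k)+O(R^{-1}),\quad\text{where}\\
\sigma_k(y,-d_y\Phi_k(x,y)):=\frac{(2\pi)^d\,|\chi_k(\rho)a(x,y)|^2}{|\det d_xd_y\Phi_k|}.
\end{gathered}
\end{equation}
Indeed, the kernel of $T_k^*T_k$ is an integral in $x$ with phase
$\Phi_k(x,y')-\Phi_k(x,y)$. Away from $y=y'$ this phase has no critical point, since
$y\mapsto d_x\Phi_k$ is injective. Near $y=y'$ we write it as $(y-y')\cdot\xi(x,y,y')$
and take $\xi$ as the variable of integration. The remainders in all these formulas are
controlled by a number of derivatives which depends only on $d$. By the choice of $n_0$,
they are uniform on $\KK_j$ when the amplitude is a fixed smooth function of
$(x-y,\nu(x),\nu(y))$. In particular, $\|T_k[a]\|\le C\sup|a|+o(1)$.

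We now prove Lemma \ref{L4a}. Take $\psi\in C_0^\infty(-3,3)$ with $0\le\psi\le1$ and
$\psi=1$ on $[-2,2]$. Set
$$b_k(y,\xi):=\psi\Big(\frac{|\xi|-\tau_k\gamma(y,\xi/|\xi|,\rho_k)}\varepsilon\Big),
\qquad Q_k:=\Op(b_k).$$
By equation (\ref{E4a}), $b_k=1$ on the support of $\sigma_k$. Hence
$T_k[a](1-Q_k)=o(1)$, and the same holds for $a^t$. Consequently
$$|B_k[a](f,f')|\le C\sup|a|\,\|Q_kf\|\,\|Q_kf'\|+o(1)\|f\|\,\|f'\|.$$
The hypothesis of the lemma gives $\sum b_k^2\le N$, so
$\sum\|Q_kf\|^2\le(CN+o(1))\|f\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E4c}
\sum_k|B_k[a](f,f')|\le(CN\sup|a|+o(1))\,\|f\|\,\|f'\|.
\end{equation}

On the shell, the tangential gradient $\nabla_x\rho$ has length $\gamma\ge\frac12$. The
vector field $V_x:=\nabla_x\rho/|\nabla_x\rho|^2$ satisfies $V_x\rho=1$, and its
Cartesian components are smooth functions of $(x-y,\nu(x))$. Define $V_y$ similarly. We
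integrate by parts $n$ times in each variable to see that
$$\int K_k\,d\mu_\Sigma=\int_\Sigma\int_\Sigma\chi_k(\rho)e^{\ii R\Phi_k}\,
(V_y^t)^n(V_x^t)^nw\;dx\,dy.$$
The operator $V_x^t=-V_x-\operatorname{div}V_x$ differentiates only in $x$, and $V_y^t$
only in $y$. Thus
$$(V_y^t)^n(V_x^t)^nw=\sum_\alpha a_\alpha(x,y)\,u_\alpha(x)\,u'_\alpha(y)$$
is a finite sum, {\it independent of $k$}, of the following form. Each $a_\alpha$ is a
universal smooth function of $(x-y,\nu(x),\nu(y))$. Each of $u_\alpha$ and $u'_\alpha$
is a product, possibly empty, of Cartesian components of tensors $\nabla^{o-1}L$ with
$\sum o\le n$.

By Lemma \ref{L3a}, $\|L\|_{H^{n-1}}\le C$. At most one factor of $u_\alpha$ has
$o>n/2$, and the others are uniformly bounded by the Sobolev inequality. So
$\|u_\alpha\|_{L^2}\le C$, and likewise $\|u_\alpha'\|_{L^2}\le C$. Since
$R^{d/2}\int K_k\,d\mu_\Sigma=\sum_\alpha B_k[a_\alpha](u_\alpha',u_\alpha)$, the estimate
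(\ref{E4c}) completes the proof of Lemma \ref{L4a}. \qed

\medbreak
Next we prove Lemma \ref{L4b}. All operators now refer to the fixed hypersurface
$\Sigma_0$. Let $h=R^{-n-1}g$, where $g$ is real and $\|g\|_{H^a}\le CR^a$ for
$a\le n+1$. Then $\|h\|_{C^1}\le CR^{d-n}$. We expand $\int K_k\,d\mu_{\Sigma_h}$ to
second order in $h$. The remainder is $O(R^{2n+3}\|h\|_{C^1}^3)$, which is
$o(R^{-d/2})$ because $n>4m$.

Suppose first that $w=1$. The integrand is $K_k(|x+h(x)\nu(x)-y-h(y)\nu(y)|)$ times the
two area elements, which have the form $1+O(h)+O(|\nabla h|^2)$. If a term of the
expansion does not involve $h$ at $y$, we integrate first in $y$. The phase has no
critical point in $y$, so the term is $O(R^{-\infty})$. The same is true with $x$ and $y$
interchanged. Only the terms containing $h(x)h(y)$ remain, and we obtain
\begin{equation}\label{E4d}
\begin{split}
\int K_k\,d\mu_{\Sigma_h}={}&-\int_{\Sigma_0}\int_{\Sigma_0}h(x)h(y)
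\{a_0K_k''+a_1K_k'+a_2K_k\}\,dx\,dy\\&+o(R^{-d/2}).
\end{split}
\end{equation}
Here $a_0,a_1,a_2$ are smooth on the shell, and
$a_0=(\nu(x)\cdot e)(\nu(y)\cdot e)$ with $e:=(x-y)/\rho$.

For the other weight we use equation (\ref{E2a}). We write the indicator function of
the perturbed domain as that of $\Omega_0$ plus that of a signed layer of thickness $h$
along $\Sigma_0$. By the divergence theorem and nonstationary phase, the convolution of
$\Delta K_k(|\cdot|)$ with $1_{\Omega_0}$ is $O(R^{-\infty})$ uniformly near $\Sigma_0$.
Also $\int K_k\,d\mu_{\Sigma_0}=O(R^{-\infty})$. The interaction of the layer with itself
gives equation (\ref{E4d}) again, now with $a_0=1$.

The leading part of $K_k''$ is $(\ii R\varphi_k')^{2n+2}\chi_ke^{\ii R\varphi_k}$. The
other terms in the braces carry a lower power of $R$, and they are controlled by the
$L^2$ bound which follows from equation (\ref{E4b}). Put
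$T_k:=T_k[(\varphi_k')^{2n+2}a_0]$, and let $B_k$ be the associated form, which is
symmetric. Then
\begin{equation}\label{E4e}
R^{d/2}\int K_k\,d\mu_{\Sigma_h}=(-1)^nB_k(g,g)+o(1).
\end{equation}

It remains to choose $g$. Let $x_k$ be the point with polar coordinates $(\rho_k,v_0)$
about $x_0$. By equation (\ref{E4a}) and the choice of $\tau_k$, we have
$-d_y\Phi_k(x_k,x_0)=v_0$ for {\it every} $k$. For this chord, both $|\nu(x_0)\cdot e|$
and $|\nu(x_k)\cdot e|$ differ from $\frac12|L(v_0,v_0)|\rho_k$ by at most a constant
depending on $m$ and $j$ times $\rho_k^2$. As $\eta_j$ is small,
$|a_0(x_k,x_0)|\ge1/C$. Hence $\sigma_k(x_0,v_0)\ge1/C$ for all $k$.

Choose a smooth real function $S$ with $dS(x_0)=v_0$. Choose a smooth real function
$\zeta$ with $\|\zeta\|_{L^2}=1$, supported within distance $\varepsilon$ of $x_0$. We
take the support so small that $|dS|\le2$ and
$\sigma_k(y,dS(y))\ge\frac12\sigma_k(x_0,v_0)$ on it, for every $k$. Define
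$$g_0:=\zeta e^{\ii RS},\qquad g_1:=r^{-1/2}\sum_k\overline{T_kg_0}.$$
By equation (\ref{E4b}), $\|T_kg_0\|^2\to\int\sigma_k(y,dS(y))\zeta^2\,dy\ge1/C$. The
functions $T_kg_0$ have disjoint supports, since they vanish unless
$\big||x-x_0|-\rho_k\big|\le2\varepsilon$. Therefore, for large $R$,
$$\sum_kB_k(g_0,g_1)=r^{-1/2}\sum_k\|T_kg_0\|^2\ge\sqrt r/C.$$

Applying $R^{-a}\nabla^a$ to $T_kg_0$ multiplies the amplitude by
$(\ii\,d_x\Phi_k)^{\otimes a}$, up to an error $O(R^{-1})$ in $L^2$. Thus, for large $R$
and $a\le n+1$, the functions $g_0$ and $T_kg_0$ have $H^a$ norm at most $CR^a$. So does
$g_1$, because the supports are disjoint. By polarization, there is a real function
$g=u_0\pm u_1$, where $u_i$ is the real or the imaginary part of $g_i$, for which
$|\sum_kB_k(g,g)|\ge\frac12|\sum_kB_k(g_0,g_1)|$. Together with equation (\ref{E4e}), this
completes the proof of Lemma \ref{L4b}. \qed

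\section{Normal sections}\label{S5}
For $(x,v)\in S\Sigma$, let $F(x,v)$ be the Taylor series of $f_x(sv)$ at $s=0$. It
changes sign when the normal is reversed. For a second hypersurface $\Sigma'$, let
$\tilde S\Sigma'$ be the compact manifold of triples $(x',\nu',v')$, where $\nu'$ is
either of the two unit normals at $x'$ and $v'$ is a unit tangent vector. Let $F'$ be the
corresponding series.

\begin{lemma}\label{L5a}
There is a residual set of $\iota\in\EE$ with the following property. If $\Sigma'$ agrees
with $\Sigma=\iota(M)$ up to some positive distance, then
$F(S\Sigma)\subset F'(\tilde S\Sigma')$.
\end{lemma}

Let $\mathcal D$ be a countable dense set of nonzero tangent vectors to $M$. Each
$p\in\mathcal D$ and $\iota\in\EE$ define a point $(x,v)\in S\Sigma$, by normalizing
$d\iota(p)$. Let $\EE(j,p)$ be the interior of the set of $\iota$ for which
$\Sigma\in\KK_j$ and $|L(v,v)|\ge1/j$.

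Fix $j$, $p$, $N$ and a rational $\eta\in(0,\eta_j]$. Call $\iota\in\EE(j,p)$ {\it good}
if, for every $\Sigma'\in\KK_j$ which agrees with $\Sigma$ up to distance $1/j$, there is
$(x',v')\in S\Sigma'$ so that the quotient
$\varrho(\rho):=\gamma_{\Sigma'}(x',v',\rho)/\gamma_\Sigma(x,v,\rho)$ satisfies
\begin{equation}\label{E5a}
\min_{[\eta,2\eta]}|\varrho^{(l)}|\le\eta\qquad\text{for }1\le l\le N.
\end{equation}
We claim that every nonempty open set $\mathcal U\subset\EE(j,p)$ contains a nonempty
open set of good embeddings.

Take $\iota_0\in\mathcal U$, with associated data $\Sigma_0$ and $(x_0,v_0)$. We choose
the parameters of Section \ref{S4} in the following order. First choose $n\ge n_0$ so that
$\mathcal U$ contains a $C^{n-d}$ neighbourhood of $\iota_0$. By Lemma \ref{L4b} (1), the
embeddings $\iota_h:=\iota_0+(h\nu)\circ\iota_0$ tend to $\iota_0$ in $C^{n-d}$ as
$R\to\infty$. Also $\|h\|_{H^{n+1}}\le C$, so the product estimate used for $u_\alpha$
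above bounds $\|L\|_{H^{n-1}}$ on $\Sigma_h$. By Lemma \ref{L3a}, there is a number
$\Lambda$, independent of $r$ and $\varepsilon$, such that $|q_l(\Sigma_h)|<\Lambda$ for
$l\le n$ once $R$ is large. Let $C_1$ be the constant of Lemma \ref{L4a} for this
$\Lambda$.

Next choose $r>N$ so large that the lower bound of Lemma \ref{L4b} (2) exceeds $C_1N+1$.
Then choose $\varepsilon\le\eta/(10r)$ with $4\varepsilon(2r/\eta)^N\le\eta$. Finally
choose $R$ so large that the term $o(1)$ in Lemma \ref{L4a} is less than $1$, that
$\iota_h\in\mathcal U$, and that $\iota=\iota_h$ satisfies
$$|q_l(\Sigma)|<\Lambda,\qquad\Theta(\Sigma)>C_1N+1,\qquad
|\tau_k-1/\gamma_\Sigma(x,v,\rho_k)|<\varepsilon$$
for $l\le n$ and $k\le r$. With the parameters now fixed, these are open conditions on
$\iota$.

Let $\iota\in\mathcal U$ satisfy them, and let $\Sigma'\in\KK_j$ agree with $\Sigma$ up to
distance $1/j$. Then $\Sigma'$ has the same $q_l$ and the same $\Theta$. So the last
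hypothesis of Lemma \ref{L4a} must fail for $\Sigma'$. This yields $(x',v')$ and $\lambda$
with $|\varrho(\rho_k)-\lambda|<4\varepsilon$ for $N+1$ indices $k$. The points $\rho_k$
are at least $\eta/r$ apart. By the mean value theorem for divided differences, for each
$1\le l\le N$ there is a point of $[\eta,2\eta]$ at which
$|\varrho^{(l)}|\le4\varepsilon(2r/\eta)^l\le\eta$. This establishes the claim.

It follows that, for a residual set of $\iota$, we have $L(v,v)\ne0$ for each
$p\in\mathcal D$, and $\iota$ is good for every choice of $(j,p,N,\eta)$ with
$\iota\in\EE(j,p)$. Take such an $\iota$, and let $\Sigma'$ agree with $\Sigma$ up to some
positive distance. Fix $p$. For large $j$, we have $\iota\in\EE(j,p)$ and
$\Sigma'\in\KK_j$, and the two hypersurfaces agree up to distance $1/j$. Thus
(\ref{E5a}) is available for every $N$ and for arbitrarily small $\eta$.

Since $\Sigma'$ is now fixed, the derivatives of $\varrho$ are bounded independently of
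$(x',v')$, and $S\Sigma'$ is compact. We let $\eta\to0$ and then $N\to\infty$. This gives
$(x',v')$ for which $\varrho^{(l)}(0)=0$ for all $l\ge1$. As $\varrho(0)=1$, the two
functions $\gamma$ have the same Taylor series. The same is then true of $s=\rho\gamma$,
of its inverse $\rho(s)$, and of $\rho(s)^2-s^2=F^2$. Therefore $F'=\pm F$, and the sign
is $+$ for one choice of $\nu'$. The points $(x,v)$ defined by $\mathcal D$ are dense in
$S\Sigma$, so compactness extends the conclusion to all of $S\Sigma$. This completes the
proof of Lemma \ref{L5a}. \qed

\section{The reconstruction of $\Sigma$}\label{S6}
Lemma \ref{L5a} does not say which normal sections pass through a common point. We shall
recover this information from a differential identity. We first collect the generic
conditions which are needed. Let $\kappa_1,\dots,\kappa_d$ be the principal curvatures at
$x$. Given $(x,v)$ and an orthonormal basis of $T_x\Sigma$, let $G_a$ be the Taylor series
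of $(\partial_af_x)(sv)$.

\begin{lemma}\label{L6a}
There is a residual set of $\iota\in\EE$ for which the following hold.
\begin{enumerate}
\item There is a dense set of $(x,v)\in S\Sigma$ at which:
\begin{enumerate}
\item the $5d+2$ series $s$, $F$, $G_a$, $sG_a$, $(F/s)G_a$, $FG_a$ and $(F^2/s)G_a$ are
linearly independent over $\RR$;
\item $\sum\alpha_a\kappa_a\ne0$ whenever $0\ne\alpha\in\mathbb Z^d$ and
$\sum\alpha_a=0$;
\item $v$ is not orthogonal to any principal direction.
\end{enumerate}
\item The map $\HH:=(H,\Delta_\Sigma H,\dots,\Delta_\Sigma^{2d}H)$ embeds $\Sigma$ in
$\RR^{2d+1}$, and $\HH(x)\ne-\HH(y)$ for all $x,y\in\Sigma$.
\end{enumerate}
\end{lemma}

Condition (a) says that some minor of the matrix of Taylor coefficients is nonzero. Such a
minor is a polynomial in a finite jet of $f_x$, so (a) is an open condition. To see that
some minor is not the zero polynomial, take
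$$v=e_1,\qquad f_x=u_1^3+u_1^4+\sum_{a\ge2}u_au_1^{10a}.$$
Then $F=s^3+s^4$, $G_1=3s^2+4s^3$, and $G_a=s^{10a}$ for $a\ge2$. The polynomials $s$,
$F$, $G_1$ and $sG_1$ span the same space as $s,s^2,s^3,s^4$. The remaining ones have
distinct degrees greater than $4$. Thus (a) holds for an open dense set of jets.
Conditions (b) and (c) hold on a countable intersection of open dense sets of $2$-jets.
Any small change in the Taylor coefficients of $f_x$ of order at least $2$ is realized by
a small perturbation of $\iota$ which preserves $(x,v)$. We impose the conditions at each
$p\in\mathcal D$ to obtain (1).

At $x$, the quantities $\Delta_\Sigma^lH$ and $\nabla\Delta_\Sigma^lH$ equal
$\Delta^{l+1}f_x(0)$ and $\nabla\Delta^{l+1}f_x(0)$ plus functions of derivatives of lower
order. Hence $(\HH,d\HH)$ is a submersion on the space of jets of embeddings. The
conditions $\HH(x)=\pm\HH(y)$ for $x\ne y$, and $\HH(x)=0$, have codimension $2d+1>2d$.
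The condition $\operatorname{rank}d\HH<d$ has codimension $d+2>d$. Assertion (2) now
follows from the jet and multijet transversality theorems \cite[Chapter II, \S4]{GG}.
This completes the proof of Lemma \ref{L6a}. \qed

\medbreak
We say that $x\in\Sigma$ {\it matches} $(x',\nu')$ if there is a linear isometry
$O:T_x\Sigma\to T_{x'}\Sigma'$ such that $f_x$ and $f'_{x'}\circ O$ have the same Taylor
series. Here $f'_{x'}$ is defined using the normal $\nu'$. Since $O$ ranges over a compact
set, matching is a closed relation.

\begin{lemma}\label{L6b}
Suppose that $\Sigma$ satisfies Lemma \ref{L6a} (1) and that
$F(S\Sigma)\subset F'(\tilde S\Sigma')$. Then every $x\in\Sigma$ matches some
$(x',\nu')$.
\end{lemma}

A tangent vector to $S\Sigma$ at $(x,v)$ is a pair $\xi=(b,e)$, where $b$ is the velocity
of $x$ and $e\perp v$ is the covariant derivative of $v$. Move $x$ with velocity $b$ and
carry a tangent frame along by parallel transport. The normal then has velocity $-Lb$. The
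coordinates of a fixed point $x+u+z\nu$ change according to $\dot u=-b+zLb$ and
$\dot z=-\langle Lb,u\rangle$. We differentiate the relation $z=f_x(u)$ to obtain the
identity of formal series
\begin{equation}\label{E6a}
\xi F=\langle(\nabla f_x)(sv),\,b+se-FLb\rangle-s\langle Lb,v\rangle.
\end{equation}
Let $\kappa:=\langle Lv,v\rangle$, which is twice the coefficient of $s^2$ in $F$. Define
vector fields on $S\Sigma$ by $X:=(v,0)$ and $Y:=(0,Lv-\kappa v)$. By equation
(\ref{E6a}),
\begin{equation}\label{E6b}
XF+(F/s)\,YF=\partial_sF-\kappa s-\kappa F\partial_sF.
\end{equation}
The right hand side is determined by $F$ alone. The same identity holds on
$\tilde S\Sigma'$.

Let $\hat\xi=(\hat b,\hat e)$ be a second tangent vector. Then $\xi F+(F/s)\hat\xi F$
equals
$$\big\langle(\nabla f_x)(sv),\,b+se+(F/s)\hat b+F(\hat e-Lb)-(F^2/s)L\hat b\big\rangle
-s\langle Lb,v\rangle-F\langle L\hat b,v\rangle.$$
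Thus, wherever condition (a) holds,
\begin{equation}\label{E6c}
\xi F+(F/s)\,\hat\xi F=0\quad\text{implies}\quad\xi=\hat\xi=0.
\end{equation}

Let $F_N$ be the vector formed by the first $N$ coefficients of $F$. Taking $\hat\xi=0$ in
(\ref{E6c}) shows that, at a point where (a) holds, $F_N$ is an immersion for large $N$.
So any nonempty open subset of $S\Sigma$ contains a closed ball $\OO$ such that (a) holds
on $\OO$ and some $F_N$ embeds a neighbourhood of $\OO$. Let $\pi$ be a smooth map from a
neighbourhood of $F_N(\OO)$ to $S\Sigma$ with $\pi\circ F_N=\operatorname{id}$ on $\OO$.
The set $Z:=(F')^{-1}(F(\OO))$ is compact, and $G:=\pi\circ F_N'$ is smooth near $Z$. We
have $G(Z)=\OO$, and $F\circ G=F'$ on $Z$.

By Sard's theorem, $G$ has a regular value in the interior of $\OO$. The two manifolds
have the same dimension and $Z$ is compact. Hence, over a neighbourhood of this value, $Z$
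lies in the images of finitely many smooth local inverses $\Psi_i$ of $G$. The relatively
closed sets $\{F'\circ\Psi_i=F\}$ cover that neighbourhood, so one of them has interior
points. We obtain a nonempty open set $\OO_1\subset\OO$ and an open embedding
$\Psi:\OO_1\to\tilde S\Sigma'$ with $F'\circ\Psi=F$.

Pull back the identity (\ref{E6b}) for $\Sigma'$ by $\Psi$, and subtract the identity for
$\Sigma$. By (\ref{E6c}), $\Psi$ carries $Y$ to the corresponding field $Y'$. Choose
$(x,v)\in\OO_1$ satisfying (b) and (c), and let $(x',\nu',v'):=\Psi(x,v)$. The flow of $Y$
fixes $x$ and sends $v$ to $v(t):=e^{tL}v/|e^{tL}v|$. Similarly, the flow of $Y'$ fixes
$(x',\nu')$. Consequently
\begin{equation}\label{E6d}
F(x,v(t))=F'(x',\nu',v'(t))\qquad\text{for small }t.
\end{equation}

Since $\langle Lv(t),v(t)\rangle=\partial_t\log|e^{tL}v|$, the coefficient of $s^2$ in
equation (\ref{E6d}) gives $|e^{tL}v|^2=|e^{tL'}v'|^2$. In a principal frame, the left hand
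side is $\sum_av_a^2e^{2t\kappa_a}$. It has $d$ distinct exponents and nonzero
coefficients. So $L'$ has the same eigenvalues as $L$, and there is an isometry $O$ with
$OL=L'O$ and $Ov=v'$. It follows that $v'(t)=Ov(t)$.

Let $\sum_{|\alpha|=l}c_\alpha u^\alpha$ be the homogeneous part of degree $l$ of the
Taylor series of $f_x-f'_{x'}\circ O$, written in the principal frame. By equation
(\ref{E6d}),
$$\sum_{|\alpha|=l}c_\alpha v^\alpha e^{t\sum_a\alpha_a\kappa_a}=0.$$
The exponents are distinct by (b), and $v^\alpha\ne0$ by (c). So every $c_\alpha$ vanishes,
and $x$ matches $(x',\nu')$. The points $x$ obtained in this way are dense in $\Sigma$.
Since matching is a closed relation and $\Sigma'$ is compact, this completes the proof of
Lemma \ref{L6b}. \qed

\medbreak
We can now prove the main result. We use $\HH$ as a signature in the sense of Cartan's
equivalence method \cite{Ol}. Let $\Sigma$ satisfy Lemmas \ref{L5a} and \ref{L6a}, and let
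$\Sigma'$ agree with $\Sigma$ up to some positive distance. By Lemma \ref{L3a},
$|\Sigma'|=|\Sigma|$. Let $\tilde\Sigma'$ be the double cover of $\Sigma'$ consisting of
the pairs $(x',\nu')$, and define $\HH'$ on it as in Lemma \ref{L6a}. Let
$W\subset\tilde\Sigma'$ be the compact set of pairs which match some point of $\Sigma$.

Let $\pi$ now be a smooth map from a neighbourhood of $\HH(\Sigma)$ to $\Sigma$ with
$\pi\circ\HH=\operatorname{id}$. Then $\Gamma:=\pi\circ\HH'$ is smooth near $W$. If $x$
matches $(x',\nu')$ by means of $O$, then $\HH'(x',\nu')=\HH(x)$ and $d\HH'\circ O=d\HH$.
Thus $\Gamma(x',\nu')=x$ and $d\Gamma=O^{-1}$ at this point. By Lemmas \ref{L5a} and
\ref{L6b}, $\Gamma(W)=\Sigma$. The area formula therefore gives $|W|\ge|\Sigma|$.

Reversing $\nu'$ changes the sign of $\HH'$. By Lemma \ref{L6a} (2), $W$ projects
injectively to $\Sigma'$. Its image is closed and has area at least $|\Sigma'|$, so it is
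all of $\Sigma'$. Hence $W$ is a continuous choice of normal on $\Sigma'$, and we may regard
$\Gamma$ as a smooth map $\Sigma'\to\Sigma$. It is a local isometry which preserves the
second fundamental form. It is therefore a covering of the connected manifold $\Sigma$, and
it has one sheet because the areas are equal. By the uniqueness part of the fundamental
theorem of hypersurface theory, $\Gamma$ is the restriction of an isometry of $\RR^m$. A
connected hypersurface bounds only one domain. We intersect the residual sets obtained for
the two weights to complete the proof of Theorem \ref{T2a}. \qed

\section{Clifford domains}\label{S7}
The counterexamples of \cite{MC,MN} are built by rearranging pieces of the boundary. We
give examples of a different kind, using the Clifford polynomials of Ferus, Karcher and
M\"unzner \cite{FKM}. For other relations between isoparametric functions and heat content,
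see Savo \cite{Sv}.

\begin{theorem}\label{T7a}
There are noncongruent strictly convex domains $\Omega_\pm\subset\RR^{16}$ with real
analytic boundary, arbitrarily close to the unit ball in the $C^\infty$ topology, such that:
\begin{enumerate}
\item $\beta_{\Omega_+}(t)=\beta_{\Omega_-}(t)$ for all $t>0$.
\item $\partial\Omega_+$ and $\partial\Omega_-$ have the same distance distribution.
\end{enumerate}
\end{theorem}

Let $e_1,\dots,e_4$ be the quaternions $1,i,j,k$. On $\mathbb H^2=\RR^8$, set
$P_0(x,y):=(x,-y)$ and $P_a(x,y):=(e_ay,\bar e_ax)$. These are anticommuting symmetric
involutions, and $P_0P_1\cdots P_4=-I$. On $\RR^{16}$, define
$$P_a^\pm:=P_a\oplus(\pm P_a),\qquad\Pi_\pm(z):=\sum_{a=0}^4\langle P_a^\pm z,z\rangle^2,
\qquad\Omega_\pm:=\{|z|^2+\delta\Pi_\pm<1\}.$$
For small $\delta>0$, these domains are strictly convex and close to the ball. For either
sign,
$$z\cdot\nabla\Pi=4\Pi,\qquad|\nabla\Pi|^2=16|z|^2\Pi,\qquad\Delta\Pi=40|z|^2.$$
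Thus $\Delta^a(\Pi^b)$ is a polynomial in $|z|^2$ and $\Pi$ which does not depend on the
sign. If $Z$ is a standard Gaussian vector, then $e^{z\cdot Z}\Pi(Z)^b$ has mean
$e^{|z|^2/2}(e^{\Delta/2}\Pi^b)(z)$. We compare homogeneous parts in $z$ to see that
$\int_{S^{15}}(z\cdot\omega)^a\Pi(\omega)^bd\omega$ is also a polynomial in $|z|^2$ and
$\Pi(z)$ which does not depend on the sign.

Let $\omega$ and $\omega'$ be independent and uniform on $S^{15}$. It follows that the
bounded random vector $(\Pi(\omega),\Pi(\omega'),\omega\cdot\omega')$ has the same moments,
and hence the same law, for both signs. In polar coordinates, the radius and the area
element of $\partial\Omega_\pm$ are fixed functions of $\Pi_\pm(\omega)$. This proves (1)
and (2).

Both domains have centroid $0$, so a congruence would be an orthogonal map carrying $\Pi_+$
to $\Pi_-$. Regard $\Pi_\pm$ as a symmetric $4$-tensor. For a symmetric matrix $A$,
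$$3\,\Pi_\pm(A,A)=\sum_{a=0}^4\big\{(\Tr P_a^\pm A)^2+2\Tr(P_a^\pm AP_a^\pm A)\big\}
\ge-10\Tr A^2,$$
with equality if and only if $A$ anticommutes with every $P_a^\pm$. For the minus sign, the
matrix which interchanges the two summands has this property. For the plus sign, such a
matrix would anticommute with $P_0^+\cdots P_4^+=-I$, and so would vanish. Thus $\Pi_+$ and
$\Pi_-$ are not orthogonally equivalent. This completes the proof of Theorem \ref{T7a}. \qed

\end{document}
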